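# Filtrations and undecidability for two-variable logic with one transitive closure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-variable first-order logic with the transitive closure of one binary relation. We construct quotient and selective filtrations for a fragment that contains all universal sentences with constants. It follows that finite satisfiability of these sentences is decidable, which answers an open question. For this fragment, both satisfiability and finite satisfiability turn out to be 2NExpTime-complete. Then we show that the full logic is undecidable: its satisfiability problem is $\Pi^0_1$-complete, and its finite satisfiability problem is $\Sigma^0_1$-complete.

## 1 Introduction

A modal logic is often decided by shrinking its models: one either identifies points of the same type, or keeps a few well-chosen witnesses. Kudinov and Shapirovsky [13] made both methods work for a family of non-transitive logics by means of two devices. In a quotient, the type of a point is refined by the type of its cluster. In a selection, witnesses are chosen to be maximal, as in Fine's work on transitive logics [2]. We apply these devices to a decision problem in first-order logic.

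The two-variable fragment $\mathrm{FO}^2$ has the finite model property and is NExpTime-complete [3], but it cannot express reachability. It becomes undecidable with a transitive closure operator [4], and already with two transitive relations [7]. We are concerned with the remaining case, the logic $\mathrm{FO}^2[E^+]$, where one can speak about a single relation $E$ together with its transitive closure.

Several neighbours of this logic are decidable. This holds for $\mathrm{FO}^2$ with one or two equivalence closures [9], for the two-variable guarded fragment with transitive closures in guards [14], and for an $\exists\forall$-fragment with positive deterministic transitive closure [5]. For $\mathrm{FO}^2$ with one transitive *relation*, finite satisfiability is decidable [15], and so is satisfiability of sentences whose existential quantifiers are guarded by this relation [18].

The closest result is due to Kieroński and Michaliszyn [8]. For universal sentences of $\mathrm{FO}^2[E^+]$ with constants, they showed that satisfiability is 2ExpTime-hard and is in 2NExpTime. Decidability of finite satisfiability for these sentences remained open, see [18, Section 1]. To the best of our knowledge, so did the gap between the two bounds and the decidability of the full logic; for a recent account of the area, see [6]. We answer all three questions.

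In Theorem 6, we construct quotient filtrations for *tense* sentences, which extend universal ones by demands for reachable witnesses. In Theorem 8, a selective filtration shows that a finitely satisfiable tense sentence has a model of doubly exponential size. Theorem 11 gives a matching lower bound on the complexity, already for universal sentences. The first construction rests on cluster types, and the second on the choice of maximal paths. Describing a cluster by the types inside and around it is also a known technique in two-variable logic [8, 18].

Then we turn to the full logic. Adding the edges that the types permit makes a model pretransitive, so satisfiability is co-recursively enumerable. In Theorem 14 we show that satisfiability and finite satisfiability are undecidable. In view of [15], one transitive closure is therefore strictly harder than one transitive relation over finite structures. The undecidability proof does not use filtration. It draws a model in $\mathbb R^5$ and obtains a grid from crossings of plane curves, in the spirit of Schnyder's connection between planarity and order dimension [16].

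## 2 Preliminaries

### 2.1 Basic notions

**Language.** A signature is a finite set of unary and binary predicates that contains the binary predicates $E$ and $T$. Sentences of $\mathrm{FO}^2[E^+]$ are first-order sentences with equality in the variables $x,y$. We write $x\parallel y$ for $\neg Txy\wedge\neg Tyx$.

**Models.** A *model* is a structure in which $T$ is the transitive closure $E^+=\bigcup_{i>0}E^i$. Satisfiability always refers to models in this sense. Pairs in $E$ are called *edges*. An elementary substructure of a model is a model, so every satisfiable sentence has a countable (possibly finite) model.

**Clusters and types.** A *cluster* is a class of the equivalence $x=y\vee(Txy\wedge Tyx)$. For distinct clusters, put $C<D$ if $T$ holds from $C$ to $D$. This is a strict partial order. The restriction of a model to a cluster is a model.

A *1-type* is a complete atomic description of a point. A *2-type* is such a description of an ordered pair of distinct points.

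### 2.2 Fragments

**Definition 1.** A *basic sentence* is a conjunction of one sentence $\forall x\forall y\,\chi$, sentences $\exists x\,\pi(x)$, and *demands*
$$\forall x\,\bigl(\pi(x)\to\exists y\,(\delta(x,y)\wedge\pi'(y))\bigr),$$
where $\chi,\pi,\pi'$ are quantifier-free and $\delta$ is $Txy$, $Tyx$, or $x\parallel y$. The demand is called *upward*, *downward*, or *free*, respectively. A basic sentence is *tense* if it has no free demands, and *universal* if it has no demands.

Upward and downward demands correspond to the two diamonds of tense logic.

Universal sentences are, up to polynomial translations preserving the domains of models, the sentences $\forall x\forall y\,\chi$ with constants. Indeed, $\exists x\,\pi(x)$ can be replaced by $\pi(c)$ for a new constant $c$. Conversely, a constant can be replaced by a unary predicate true at exactly one point, and each atom involving constants by a new unary predicate defined in the universal conjunct.

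### 2.3 Tilings

A *tiling system* consists of a finite set $\Theta$ of tiles, a tile $t_0$, and relations $H,V\subseteq\Theta^2$. A *tiling* of a grid assigns tiles $t(a,b)$ to its cells so that $t(0,0)=t_0$, horizontally adjacent tiles are in $H$, and vertically adjacent tiles are in $V$.

Suppose that sets $\Theta_r,\Theta_u\subseteq\Theta$ are given as well. A *solution* is a tiling of $A\times B$, where $A,B$ are non-empty initial segments of $\omega$, such that

- $t(a,b)\in\Theta_r$ iff $a$ is the greatest element of $A$;
- $t(a,b)\in\Theta_u$ iff $b$ is the greatest element of $B$.

The following standard facts come from the encoding of Turing machine computations by tilings, see [1, 19].

**Proposition 2.**

1. Given a tiling system and $n$ in unary, it is 2NExpTime-hard to decide whether the torus of side $2^{2^n}$ has a tiling.
2. The existence of a solution is $\Pi^0_1$-hard, already for $\Theta_r=\Theta_u=\varnothing$.
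3. The existence of a finite solution is $\Sigma^0_1$-hard.

## 3 Filtration for tense sentences

In Sections 3, 4.1 and 4.2, $\varphi$ is a tense sentence with universal conjunct $\forall x\forall y\,\chi$, and $k=2^{O(|\varphi|)}$ is the number of 1-types. *Doubly exponential* means $2^{2^{O(|\varphi|)}}$.

### 3.1 Cluster types

A *cluster model* is a model of $\forall x\forall y\,\chi$ that consists of one cluster. The *type* $S(C)$ of a cluster $C$ is the set of 1-types realized in it.

Small clusters were constructed in [8]. A crude bound is enough for us, and we prove it with the three-copy trick of [3].

**Proposition 3.** For every cluster model $C$ there is a cluster model $C'$ of at most doubly exponential size with $S(C')=S(C)$.

*Proof.* Assume $|C|>1$. Call a point *unique* if no other point of $C$ has its 1-type. For a non-unique $a$, let $[a]$ be the set of points that have the same 1-type as $a$ and the same 2-type with each unique point. There are at most $k$ unique points, and so at most doubly exponentially many sets $[a]$.

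Take a closed $E$-walk $a_0,\dots,a_n=a_0$ with $n>0$ and $a_i\ne a_{i+1}$ that visits all 1-types in $S(C)$. Repeating it, we may assume that $3$ divides $n$. Put $b_i=a_i$ if $a_i$ is unique, and $b_i=([a_i],\,i\bmod 3)$ otherwise. Let $C'=\{b_0,\dots,b_n\}$.

The 1-types, and the 2-types involving a unique point, are inherited from $C$. If a pair of non-unique points has the form $(b_i,b_{i+1})$, choose one such $i$ and give the pair the 2-type of $(a_i,a_{i+1})$. Because of the second components, no pair is treated in both directions. Each remaining pair gets the 2-type of two distinct points of $C$ with the required 1-types; such points exist by non-uniqueness.

All types used are realized in $C$. So $\chi$ holds, and $T$ is the full relation. So is $E^+$, since $b_0,\dots,b_n$ is a closed $E$-walk through all of $C'$. ∎

### 3.2 Words

A 2-type is *legal* if it satisfies $\chi(x,y)$, $\chi(y,x)$ and $E\subseteq T$. For 1-types $\alpha,\beta$, consider the legal 2-types that give $\alpha$ to $x$ and $\beta$ to $y$.

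- We write $\alpha\leadsto\beta$ if one of them satisfies $Txy\wedge\neg Tyx$.
- We write $\alpha\to\beta$ if one of them satisfies $Exy\wedge\neg Tyx$.
- We say that $\alpha,\beta$ are *bound* if none of them satisfies $x\parallel y$. This relation is symmetric.

A set of 1-types *meets* $\pi$ if one of its members satisfies $\pi$.

**Definition 4.** A *letter* is a triple $\lambda=(S_\lambda,U_\lambda,\varepsilon_\lambda)$, where $S_\lambda\neq\varnothing$ and $U_\lambda$ are sets of 1-types, $\varepsilon_\lambda\in\{0,1\}$, and $\alpha\leadsto\beta$ for all $\alpha\in S_\lambda$, $\beta\in U_\lambda$. It is *real* if $S_\lambda$ is the type of a cluster model, and $\varepsilon_\lambda=1$ exactly when $T$ is reflexive in this model. Put
$$\lambda\to\mu\quad\text{iff}\quad S_\mu\cup U_\mu\subseteq U_\lambda\ \text{ and }\ \alpha\to\beta\text{ for some }\alpha\in S_\lambda,\ \beta\in S_\mu.$$
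Letters $\lambda,\mu$ are *bound* if some $\alpha\in S_\lambda$ and $\beta\in S_\mu$ are.

A *word* is a non-empty countable linear order whose positions $i$ carry letters $\lambda_i=(S_i,U_i,\varepsilon_i)$. Two positions are bound if their letters are. Put $i\to j$ if $i<j$ and $\lambda_i\to\lambda_j$. Let $\prec$ be the transitive closure of this relation, and $\preceq$ the reflexive closure of $\prec$. The word is *correct* if the following conditions hold.

- **(W1)** If $i<j$ are bound, then $i\prec j$.
- **(W2)** For every demand and every $i$ such that $S_i$ meets $\pi$, there is $j$ such that $S_j$ meets $\pi'$, and either $j=i$ and $\varepsilon_i=1$, or $i\prec j$ (for an upward demand), or $j\prec i$ (for a downward demand).
- **(W3)** For every conjunct $\exists x\,\pi(x)$, some $S_i$ meets $\pi$.

The relation $\to$ on letters plays the role of the maximal filtered relation.

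**Proposition 5.** The sentence $\varphi$ is (finitely) satisfiable iff there is a (finite) correct word of real letters. Such a word gives a model with one cluster of at most doubly exponential size for each position.

*Proof.* Take a countable model of $\varphi$, and extend the order on its clusters to a linear order. Give a cluster $C$ the real letter with $S=S(C)$ and $U=\bigcup_{C<D}S(D)$. An edge from $C$ to another cluster $D$ yields $C\to D$. Hence $C<D$ implies $C\prec D$. Distinct bound clusters are comparable in the model, so (W1) holds. Conditions (W2) and (W3) are immediate.

Conversely, take a correct word of real letters. For each $i$, let $C_i$ be a cluster model of type $S_i$ given by Proposition 3. On the disjoint union of the $C_i$, we define the 2-type of $a\in C_i$ and $b\in C_j$ for $i<j$. Let $\alpha,\beta$ be their 1-types.

If $i\prec j$, then $S_j\subseteq U_i$, so $\alpha\leadsto\beta$. Choose a legal 2-type with $Tab\wedge\neg Tba$, and with $Eab$ if $\alpha\to\beta$. If $i\not\prec j$, then by (W1) we can choose a legal 2-type with $a\parallel b$.

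The resulting $T$ is transitive and contains $E$. If $i\to j$, there is an edge from $C_i$ to $C_j$, so $T=E^+$. Now $\varphi$ holds by legality, (W2) and (W3). ∎

### 3.3 The quotient

For universal sentences, the next theorem is due to [8]. We identify positions with the same letter, and then unwind the cycles that this creates, as in bulldozing [17].

**Theorem 6.** Satisfiability of tense sentences is in 2NExpTime.

*Proof.* Let $\Sigma$ be a non-empty set of real letters, and let $\Delta$ be a strongly connected component of the graph $(\Sigma,\to)$. Call $\Delta$ *recurrent* if it contains a cycle or a loop. In this case all $\lambda\in\Delta$ have the same second component $U$, and $S_\lambda\subseteq U$. We then put
$$\widehat\Delta=\Bigl(\bigcup_{\lambda\in\Delta}S_\lambda,\ U,\ 1\Bigr).$$
Otherwise $\Delta=\{\lambda\}$, and we put $\widehat\Delta=\lambda$.

A *quotient word* of $\Sigma$ has one position for each component $\Delta$, carrying $\widehat\Delta$. The positions are ordered so that all arrows between different components go to the right. We claim that $\varphi$ is satisfiable iff some $\Sigma$ has a correct quotient word.

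Let $w$ be a correct word of real letters, and $\Sigma$ the set of its letters. Take a quotient word of $\Sigma$, and let $h(i)$ be the component of $\lambda_i$. Passing from $\lambda\in\Delta$ to $\widehat\Delta$ does not change $U$ or $S\cup U$, and does not decrease $S$ or $\varepsilon$. So $i\to j$ implies that $h(i)\to h(j)$, or that $h(i)=h(j)$ is recurrent. The same then holds with $\prec$ in place of $\to$. This gives (W2) and (W3). Two distinct bound components are the images of two bound positions of $w$. These positions are $\prec$-comparable, and so are their images. This gives (W1).

Conversely, take a correct quotient word. Replace each recurrent component $\Delta$ by a copy of $\mathbb Q$ labelled by $\Delta$, with every letter occurring densely. Inside this copy, $i<j$ implies $i\prec j$.

Suppose $\Delta\to\Delta'$ in the quotient word. Then $\lambda\to\mu$ for some $\lambda\in\Delta$ and $\mu\in\Delta'$. Every position $i$ arising from $\Delta$ is $\preceq$ an occurrence of $\lambda$, and every $j$ arising from $\Delta'$ is $\succeq$ an occurrence of $\mu$. So $i\prec j$. Hence the new word inherits (W1)–(W3). Its letters are real, and the claim follows by Proposition 5.

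There are at most $2\cdot4^k$ letters. The algorithm guesses $\Sigma$, a small cluster model for each of its letters, and a quotient word, and then checks them. ∎

## 4 Selective filtration and finite satisfiability

The construction above can turn a finite model into an infinite one. For finite satisfiability we delete positions instead.

### 4.1 Maximal paths in zones

A *zone* of a word is a maximal set of positions with the same pair $(U_i,\ S_i\cup U_i)$. If $i\to j$, then
$$U_j\subseteq S_j\cup U_j\subseteq U_i\subseteq S_i\cup U_i.$$
So either $i,j$ are in the same zone, or the number $|U|+|S\cup U|$ is smaller at $j$ than at $i$.

Rearrange a finite word so that its zones are intervals, listed in non-increasing order of this number, and keep the order inside each zone. Every arrow survives, so correctness is preserved. From now on, words are finite and their zones are intervals.

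Suppose that $i\to j$ is witnessed by $\alpha\to\beta$, where $\alpha\in S_i$ and $\beta\in S_j$. We call $\alpha$ an *exit type* and $\beta$ an *entry type* of this arrow. By Definition 4,
$$i\to j'\ \text{ for every } j'>i \text{ in the zone of } j \text{ with } \beta\in S_{j'};\tag{1}$$
$$i'\to j\ \text{ for every } i'<j \text{ in the zone of } i \text{ with } \alpha\in S_{i'}.\tag{2}$$

**Proposition 7.** Let $J$ be an interval contained in a zone. There is a set $Q^+(J)\subseteq J$ of size at most $k^2(k+1)$ with the following properties. Let $i\to p_0\to\dots\to p_r$, where $p_0,\dots,p_r\in J$.

1. For each $\beta\in S_{p_r}$, there is a path $i\to q_0\to\dots\to q_s$ with $q_0,\dots,q_s\in Q^+(J)$ and $\beta\in S_{q_s}$.
2. If $p_r\to j$ and $j$ is to the right of $J$, there is a path from $i$ to $j$ whose inner positions are in $Q^+(J)$.

*Proof.* For 1-types $\alpha,\beta$, consider the paths $q_0\to\dots\to q_s$ in $J$ with $s\geq 0$, $\alpha\in S_{q_0}$ and $\beta\in S_{q_s}$. If there are any, select one with maximal $q_0$ and, subject to this, with minimal $s$. By (1), two arrows of this path with the same entry type would give a shortcut. So $s\le k$. Let $Q^+(J)$ be the union of the selected paths.

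For the first statement, let $\alpha$ be an entry type of $i\to p_0$, and take the path selected for $\alpha,\beta$. By maximality $q_0\geq p_0>i$, so $i\to q_0$ by (1). For the second, let $\beta$ be an exit type of $p_r\to j$, and use (2). ∎

Selecting paths with minimal last position gives a set $Q^-(J)$ with the same size bound and the mirror-image properties.

### 4.2 Small models

**Theorem 8.** Every finitely satisfiable tense sentence has a model of at most doubly exponential size.

*Proof.* Let $w$ be a shortest correct word of real letters, arranged so that its zones are intervals. It has at most $4^k$ zones. By Proposition 5, it suffices to show that each zone $Z$ has size $2^{O(k^6)}$. Put $P=Q^+(Z)\cup Q^-(Z)$.

**Lemma 9.** Let $P\subseteq Z'\subseteq Z$. Assume that any bound positions $i<j$ of $Z'$ are joined by a path inside $Z'$. Then $Z'=Z$.

*Proof.* Delete $Z\setminus Z'$ from $w$. By the minimality of $w$, it suffices to show that the resulting word is correct.

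Let $i\prec j$ in $w$, where $i,j$ are retained and are not both in $Z$. The inner positions of a path from $i$ to $j$ that lie in $Z$ form a segment of the path. We can replace this segment by one in $Q^+(Z)$ if $j\notin Z$, and by one in $Q^-(Z)$ if $i\notin Z$. So $i\prec j$ in the new word. Together with the assumption, this gives (W1). It also preserves the witnesses for (W2) that lie outside $Z$.

A witness $j\in Z$ with $i\prec j$ can be replaced by one in $Q^+(Z)$, by Proposition 7.1. Downward witnesses are symmetric. Finally, every 1-type occurring in $Z$ occurs in $P$ (take $\alpha=\beta$ in the selection), so (W3) holds. ∎

**Lemma 10.** The zone $Z$ is a union of $N=O(k^5)$ chains with respect to $\prec$.

*Proof.* Fix an ordered pair $(\alpha,\beta)$ of bound 1-types. A *gap* is an inclusion-minimal interval $[i,j]\subseteq Z$ with $i<j$, $\alpha\in S_i$ and $\beta\in S_j$. List the gaps from left to right as $[i_1,j_1],[i_2,j_2],\dots$ By minimality $j_t\le i_{t+1}$, so (W1) gives
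$$i_1\prec j_1\preceq i_2\prec j_2\preceq\cdots$$

Let $J_t=\{i\in Z\mid i\le i_t\}$. Let $Q_t$ consist of $i_t$, $j_t$, and those $q\in Q^+(J_t)\cup Q^-(Z\setminus J_t)$ for which
$$j_{t-1}\preceq q\preceq i_{t+1}.\tag{3}$$
Conditions that refer to a non-existent gap are omitted. Note that $i_t$ and $j_t$ also satisfy (3).

If $t'\geq t+2$, every element of $Q_t$ is $\prec$ every element of $Q_{t'}$. Since $|Q_t|=O(k^3)$, the union of the sets $Q_t$ is covered by $O(k^3)$ chains. Let $Z'$ be the union of $P$ and of the sets $Q_t$ for all bound pairs $(\alpha,\beta)$. It is covered by $O(k^5)$ chains. It remains to check the assumption of Lemma 9.

Let $i<j$ be in $Z'$, with bound types $\alpha\in S_i$ and $\beta\in S_j$. The interval $[i,j]$ contains a gap for $(\alpha,\beta)$. We argue by induction on the length of $[i,j]$.

Suppose it contains two gaps, with numbers $t<t'$. Then $i<j_t\le i_{t'}<j$. All four positions are in $Z'$, and consecutive ones are bound or equal. The induction hypothesis applies to them.

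Suppose it contains only the gap $t$. If the gap $t-1$ exists, then $i_{t-1}<i$, and its minimality gives $j_{t-1}\le i$. So $j_{t-1}\preceq i$ by (W1). Symmetrically, $j\preceq i_{t+1}$. We have $i\in J_t$ and $j\in Z\setminus J_t$. Take a path from $i$ to $j$ in $w$. Replace its inner positions in $J_t$ using $Q^+(J_t)$, and then those in $Z\setminus J_t$ using $Q^-(Z\setminus J_t)$. Each inner position $q$ of the new path satisfies $i\prec q\prec j$, and hence (3). So it belongs to $Q_t$. ∎

Fix a partition of $Z$ into at most $N$ chains. For an initial segment $J$ of $Z$ and $i\in J$, put
$$O_J(i)=\bigcup\{S_p\mid p\in J,\ i\preceq p\}.$$
The *profile* of $J$ is the partial map that sends a chain $K$ and a 1-type $\alpha$ to $O_J(i)$, where $i$ is the last position of $K\cap J$ with $\alpha\in S_i$. There are at most $(2^k+1)^{Nk}$ profiles.

Suppose that initial segments $J\subsetneq J'$ have the same profile, and $J\cap P=J'\cap P$. We show that $Z'=J\cup(Z\setminus J')$ satisfies the assumption of Lemma 9, which is a contradiction.

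Only pairs $i\in J$, $j\in Z\setminus J'$ need attention. Let $\alpha\in S_i$ be bound with a type in $S_j$. In the chain of $i$, let $e$ and $e'$ be the last positions containing $\alpha$ in $J$ and in $J'$, respectively. By (W1), there is a path from $e'$ to $j$. It has an arrow $p\to q$ with $p\in J'$ and $q\notin J'$. An exit type of this arrow belongs to $O_{J'}(e')=O_J(e)$. So it belongs to $S_{p'}$ for some $p'\in J$ with $e\preceq p'$. By (2),
$$i\preceq e\preceq p'\to q\preceq j,$$
and this path is inside $Z'$.

Hence $|Z|<(|P|+1)(2^k+1)^{Nk}=2^{O(k^6)}$. ∎

### 4.3 The lower bound

We store exponentially long strings in clusters and generate them along a zigzag, as in the 2ExpTime lower bounds of [7, 8]. The additional ingredient is condition (L5) below, which compares two arbitrary strings.

**Theorem 11.** Satisfiability and finite satisfiability of universal sentences are 2NExpTime-hard.

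*Proof.* We use Proposition 2.1. A cell of the torus has an address of $\ell=2^{n+1}$ bits. Unary predicates partition the domain into *phases* $P_r$ and *guards* $G_r$, where $r\in\mathbb Z_6$. A point of a phase carries a tile, an index in $\mathbb Z_\ell$ written in binary, and a constant number of bits. The following conditions are expressed by a universal sentence of polynomial size.

**(L1)** An edge stays inside a phase, or goes from an even phase to an odd phase, or from $G_r$ to $P_r$ with $r$ even, or from $P_r$ to $G_r$ with $r$ odd.

**(L2)** Inside a phase, $T$ is reflexive and symmetric, and an edge increases the index by one. Points of one phase related by $T$ have the same tile, and have the same bits if they have the same index.

Thus a cluster in a phase contains all indices, and carries a tile and several strings of length $\ell$. One of them is an address $a$. Using carry bits, we require three others to be $a^+=a+1 \bmod 2^\ell$ and the addresses $a^H,a^V$ of the right and upper neighbours of $a$.

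**(L3)** Each $G_r$ is non-empty, and its points are $T$-comparable with all points of $P_{r-1}$. If clusters $C\subseteq P_{r-1}$ and $D\subseteq P_r$ are comparable, then for $r\neq0$ they have the same tile and address, and for $r=0$ we have $a(D)=a^+(C)$.

**(L4)** Some cluster of $P_0$, marked by a unary predicate, has address $0$ and tile $t_0$.

**(L5)** If the tiles of $x\in P_0$ and $y\in P_3$ are not in $H$, then $Txy$. An edge from $x\in P_0$ to $y\in P_3$ is allowed only if the indices are equal and the $a^H$-bit of $x$ differs from the $a$-bit of $y$. The same holds with $P_2,P_5,V,a^V$ in place of $P_0,P_3,H,a^H$.

Take a model. By (L1), a path between $P_{r-1}$ and $G_r$ visits $P_r$. So each cluster of $P_{r-1}$ is comparable with a cluster of $P_r$. Starting from (L4), we obtain for each address six clusters, one in each phase, with this address and a common tile. Assign this tile to the address.

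Suppose $H$ fails for the addresses $a$ and $a^H$. By (L5), there is a path from the cluster $C\subseteq P_0$ chosen for $a$ to the cluster $D\subseteq P_3$ chosen for $a^H$. By (L1) and (L2), it contains an edge from $C$ to $D$. Then $a^H(C)\ne a(D)$, a contradiction. The argument for $V$ is the same.

Conversely, take a tiling. For each address take six cycles of length $\ell$, one in each phase, and arrange all the cycles cyclically by address and then by phase. Join consecutive cycles by an edge from the even phase to the odd one. Take one point in each $G_r$ and join it with all points of $P_r$ as in (L1). Add all edges from $P_0$ to $P_3$ and from $P_2$ to $P_5$ allowed by (L5). Two cycles are comparable only if an edge joins them directly, so this is a finite model of (L1)–(L5). ∎

**Corollary 12.** For tense sentences, and for universal sentences with constants, satisfiability and finite satisfiability are 2NExpTime-complete.

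## 5 Pretransitive models and the full logic

### 5.1 Pretransitive models

Adding edges can destroy the witness of a free demand. However, we can still add edges inside $T$.

**Proposition 13.** For every sentence $\varphi$ of $\mathrm{FO}^2[E^+]$ one can compute a number $n$ such that, if $\varphi$ is satisfiable, then it has a model with $T=E\cup\dots\cup E^n$.

*Proof.* We may assume that $\varphi$ is in Scott normal form [3]:
$$\forall x\forall y\,\chi\wedge\bigwedge_{h=1}^m\forall x\exists y\,\theta_h,$$
with $\chi,\theta_h$ quantifier-free. Let $k$ be the number of 1-types, and put $s=4m+10$ and $\ell=ks$.

Take a model and fix $m$ witness functions. In each cluster fix a root and two spanning trees of edges, one directed towards the root and one away from it. Call a pair of points *reserved* if one of them is a chosen witness of the other, or its parent in one of the two trees. Any $2s$ points contain at most $2s(m+2)$ reserved pairs.

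Consider $\ell$ edges on a path $b_0,b_1,\dots$ without repetitions. The heads of some $s$ of them have the same 1-type. Since $\binom s2>2s(m+2)$, we have:

> $(*)$ among these edges there are $(b_{i-1},b_i)$ and $(b_{j-1},b_j)$ with $i<j$, such that $b_i,b_j$ have the same 1-type and $\{b_{i-1},b_j\}$ is not reserved.

We change the 2-types of unreserved pairs in three rounds. Each new 2-type is already realized, and agrees with the old one on the 1-types and on $T$. So $\varphi$ remains true.

First, consider each unreserved pair $(a,b)$ in one cluster such that $a$ is deeper than $b$ in the first tree. If some edge between distinct points of a common cluster has the 1-types of $(a,b)$, give $(a,b)$ its 2-type. The trees keep the clusters strongly connected. By $(*)$, a shortest path from a point to the root along which the depth decreases now has length less than $\ell$. Replace the first tree by one of depth less than $\ell$, and update the reserved pairs.

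Second, perform the mirror-image step for the second tree. Now any two points of a cluster are joined by a path of length less than $2\ell$.

Third, consider each unreserved pair with $Tab\wedge\neg Tba$. If some edge between different clusters has the 1-types of $(a,b)$, give $(a,b)$ its 2-type. No edge is lost in this round, so still $T=E^+$. By $(*)$, a path between two given points with the fewest edges between clusters has fewer than $\ell$ of them.

Thus $n=3\ell^2$ suffices. ∎

### 5.2 Undecidability

We use the Poincaré–Miranda theorem [12] in the following form. Let $f,g\colon[0,1]^2\to\mathbb R$ be continuous. If $f$ has opposite constant signs on the left and right sides of the square, and $g$ has opposite constant signs on the bottom and top sides, then $f$ and $g$ have a common zero.

**Theorem 14.** For $\mathrm{FO}^2[E^+]$, satisfiability is $\Pi^0_1$-complete and finite satisfiability is $\Sigma^0_1$-complete. The lower bounds hold for basic sentences without equality, in which all demands are free and $E,T$ are the only binary predicates.

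*Proof.* Finite satisfiability is clearly in $\Sigma^0_1$. By Proposition 13, $\varphi$ is satisfiable iff the first-order sentence saying "$\varphi$ holds, $T$ is transitive, and $T=E\cup\dots\cup E^n$" is consistent. So satisfiability is in $\Pi^0_1$.

For the lower bounds, fix a tiling system with sets $\Theta_r,\Theta_u$. We may assume that $V$-related tiles agree on membership in $\Theta_r$, and $H$-related tiles agree on membership in $\Theta_u$, since no solution uses other pairs. We construct a sentence $\psi$ that has a (finite) model iff there is a (finite) solution. Then Proposition 2 applies.

Each tile will occupy a block of $5\times5$ cells. A *label* is a triple $(p,q,t)$ with $p,q\in\{0,\dots,4\}$ and $t\in\Theta$. Its *right successors* are $(p+1,q,t)$ if $p<4$, and the labels $(0,q,t')$ with $(t,t')\in H$ if $p=4$. It is *right-closed* if $p=4$ and $t\in\Theta_r$. *Upper successors* and *top-closed* labels are defined in the same way from $q$, $V$ and $\Theta_u$.

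Put
$$\Gamma_1=\{1,4\},\qquad\Gamma_2=\{2,5\},\qquad\Gamma_3=\{1,2,3\}.$$
For $\kappa\in\{1,2,3\}$, we say that $(p,q,t)$ *$\kappa$-excludes* $(p',q',t')$ in the following cases:

- $\kappa=1$ and $p'-p\not\equiv0,1\pmod 5$;
- $\kappa=2$ and $q'-q\not\equiv0,1\pmod 5$;
- $\kappa=3$, $t\ne t'$, and either $p=q'=2$ or $q=p'=2$.

The sentence $\psi$ partitions the domain into five *axes* $\Lambda_1,\dots,\Lambda_5$, *nodes*, *links*, *$\kappa$-probes* and *$\kappa$-sinks*, for $\kappa=1,2,3$. It gives a label to each node, link and probe, and states the following.

- **(A1)** $Txy\vee Tyx$ holds for all $x,y$ on the same axis.
- **(A2)** Edges go only from a link to a probe with the same label; from a $\kappa$-probe to a $\kappa$-sink or to an axis $\Lambda_\gamma$ with $\gamma\in\Gamma_\kappa$; and from an axis to the same axis or to a node.
- **(A3)** Sinks of each kind exist, and $Txy$ holds for every link $x$ and every sink $y$.
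- **(A4)** If $x$ is a $\kappa$-probe, $y$ is a node, and the label of $x$ $\kappa$-excludes the label of $y$, then $Txy$.
- **(A5)** Some node has the label $(0,0,t_0)$. Every node is incomparable with a link that has the same label. Every link whose label is not right-closed is incomparable with a node labelled by a right successor. Every link whose label is not top-closed is incomparable with a node labelled by an upper successor.

Here "incomparable" means $x\parallel y$. Clearly, $\psi$ can be written in the required form.

**Lemma 15.** If there is a (finite) solution, then $\psi$ has a (finite) model.

*Proof.* Let $t$ be a solution on $A\times B$. Consider the cells $(i,j)$ with $(\lfloor i/5\rfloor,\lfloor j/5\rfloor)\in A\times B$. Label such a cell by $(i\bmod5,\ j\bmod 5,\ t(\lfloor i/5\rfloor,\lfloor j/5\rfloor))$. For each cell take a node $c$, a link $d$ and three probes, one of each kind, all with this label. Give $c$ and $d$ the vectors
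$$c=(i,\ j,\ -i-j,\ -i,\ -j),\qquad d=(i+1,\ j+1,\ -i-j,\ -i,\ -j).$$

Take one sink of each kind. Each axis is a copy of $\mathbb Z$; if the solution is finite, it is a finite interval containing all coordinates used. The edges are as follows:

- from $n$ to $n'$ on the same axis, if $n\le n'$;
- from a link to its three probes, and from each $\kappa$-probe to the $\kappa$-sink;
- from the $\kappa$-probe of $d$ to $n\in\Lambda_\gamma$, if $\gamma\in\Gamma_\kappa$ and $d_\gamma<n$;
- from $n\in\Lambda_\gamma$ to a node $c$, if $n\le c_\gamma$.

Conditions (A1)–(A3) are clear. The $\kappa$-probe of $d$ reaches $c$ iff $d_\gamma<c_\gamma$ for some $\gamma\in\Gamma_\kappa$. Hence $d\parallel c$ iff $c\le d$ in all five coordinates. So the link of $(i,j)$ is incomparable with the nodes of $(i,j)$, $(i+1,j)$ and $(i,j+1)$, whenever these cells exist. This gives (A5).

For (A4), suppose that the $\kappa$-probe of $(i,j)$ does not reach the node of $(i',j')$. If $\kappa=1$, then $i\le i'\le i+1$. If $\kappa=2$, then $j\le j'\le j+1$. If $\kappa=3$, then $i'\le i+1$, $j'\le j+1$ and $i'+j'\ge i+j$, so $|i-i'|\le1$ and $|j-j'|\le 1$. If in addition one of $i,i'$ and one of $j,j'$ is $2$ modulo $5$, the two cells are in the same block and have the same tile. In no case is there a $\kappa$-exclusion. ∎

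For the converse, take a countable model of $\psi$.

**Lemma 16.** Nodes and links can be given vectors in $\mathbb R^5$ so that the following hold for every node $c$ and link $d$.

1. If $d\parallel c$, then $c\le d$ coordinatewise.
2. If $c_\gamma\le d_\gamma$ for all $\gamma\in\Gamma_\kappa$, then the label of $d$ does not $\kappa$-exclude the label of $c$.

*Proof.* Put
$$L_\gamma(c)=\{a\in\Lambda_\gamma\mid Tac\},\qquad L_\gamma(d)=\{a\in\Lambda_\gamma\mid\neg Tda\}.$$
These sets are downward closed in $\Lambda_\gamma$. By (A1), for fixed $\gamma$ they form a countable chain under inclusion. Embed this chain in $\mathbb R$, and let $c_\gamma,d_\gamma$ be the images. Then $c_\gamma>d_\gamma$ iff $Tda\wedge Tac$ for some $a\in\Lambda_\gamma$. This proves the first statement.

By (A3), there is a path from $d$ to a $\kappa$-sink. By (A2), it has two edges, and its middle point is a $\kappa$-probe $e$ with the label of $d$. If this label $\kappa$-excludes the label of $c$, then $Tec$ by (A4). By (A2), a path from $e$ to $c$ visits some $a\in\Lambda_\gamma$ with $\gamma\in\Gamma_\kappa$. So $c_\gamma>d_\gamma$. ∎

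A *route* is a sequence $c^0,d^0,c^1,d^1,\dots$ of alternating nodes and links, infinite or ending with a node, such that

- $c^0$ has the label $(0,0,t_0)$, and consecutive members are incomparable;
- $d^s$ has the label of $c^s$, and the label of $c^{s+1}$ is a right or an upper successor of it.

If $i$ right steps and $j$ upward steps precede $c^s$, we say that $c^s$ and $d^s$ lie in the cell $(i,j)$ of the route. Their label then begins with $(i\bmod5,\ j\bmod5)$. By (A5), there is a route $\rho_0$ ending in the cell $(2,2)$. From now on we consider only routes that extend $\rho_0$.

Join the vectors of consecutive members of a route by straight segments. By Lemma 16.1, every point $z$ of the segment between a node $c$ and a link $d$ satisfies $c\le z\le d$. The *arc* of $c^s$ is the broken line $c^s d^s c^{s+1}$, or the single point $c^s$ if it is the last node.

If a route $\rho$ visits column $i$, let $I_i(\rho)$ be the set of first coordinates of the points on the arcs of its nodes in this column. This set is an interval, and it meets $I_{i+1}(\rho)$ when the latter is defined. For intervals, $I<I'$ means that $I$ lies strictly to the left of $I'$.

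**Lemma 17.** Either $I_i(\rho)<I_{i+2}(\rho')$ for all $i,\rho,\rho'$ for which these intervals are defined, or the reverse inequality holds for all of them. The same is true for rows and second coordinates.

*Proof.* Suppose $I_i(\rho)$ meets $I_{i'}(\rho')$, and take points $z,z'$ on the corresponding arcs with $z_1=z'_1$. By symmetry, assume $z'_4\le z_4$. We show that $i'-i\equiv0,\pm1\pmod5$. If the arc of $z$ is a single node, append to it a link with the same label, given by (A5). So there is a link $d\geq z$ whose label begins with $i\bmod 5$. There is also a node $c\le z'$ in column $i'$ or $i'+1$ of $\rho'$. Then $c_\gamma\le d_\gamma$ for $\gamma\in\Gamma_1$, and the congruence follows from Lemma 16.2. In particular, the intervals are disjoint when $i'-i\in\{2,3\}$.

The interval $I_0(\rho)$ is the same for all $\rho$. Every $I_2(\rho')$ contains the first coordinate of the last node of $\rho_0$. So all $I_2(\rho')$ lie on the same side of $I_0(\rho)$, say on the right.

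Assume $I_i(\rho)<I_{i+2}(\rho')$. The interval $I_{i+3}(\rho')$ meets $I_{i+2}(\rho')$ and misses $I_i(\rho)$, so $I_i(\rho)<I_{i+3}(\rho')$. The interval $I_{i+1}(\rho)$ meets $I_i(\rho)$ and misses $I_{i+3}(\rho')$, so $I_{i+1}(\rho)<I_{i+3}(\rho')$. The claim follows by induction on $i$.

For rows, use $\Gamma_2$ in place of $\Gamma_1$. ∎

**Lemma 18.** Suppose that a route $\rho$ passes through the cells $(5a,5b+2),\dots,(5a+4,5b+2)$, and a route $\rho'$ passes through $(5a+2,5b),\dots,(5a+2,5b+4)$. Then the two routes carry the same tile in these cells.

*Proof.* For each route, take the broken line from the node in the first listed cell to the node in the last one. Parametrize these lines as $z(s)$ and $z'(s')$, where $s,s'\in[0,1]$. All nodes and links on the first line have $q=2$ and a common tile. All those on the second line have $p=2$ and a common tile.

We have $z_1(0)\in I_{5a}(\rho)$, $z_1(1)\in I_{5a+4}(\rho)$, and $z'_1(s')\in I_{5a+2}(\rho')$ for all $s'$. By Lemma 17, the function $z_1(s)-z'_1(s')$ has opposite constant signs for $s=0$ and $s=1$. Likewise, $z_2(s)-z'_2(s')$ has opposite constant signs for $s'=0$ and $s'=1$.

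By the Poincaré–Miranda theorem, there are points on the two lines whose first two coordinates agree. Their third coordinates are comparable. Hence there are a link $d$ on one line and a node $c$ on the other with $c_\gamma\le d_\gamma$ for $\gamma\in\Gamma_3$. By Lemma 16.2, their tiles are equal. ∎

We can now read off a solution. Extend $\rho_0$ by right steps until a right-closed label is reached, or forever if none is. Call this route $h_0$, and let $A$ be the set of those $a$ for which it visits the cell $(5a+2,2)$. Define $v_0$ and $B$ in the same way by upward steps.

For $0<b\in B$, let $h_b$ follow $v_0$ up to the cell $(2,5b+2)$, and then go right until a right-closed label is reached, or forever. For $0<a\in A$, let $v_a$ follow $h_0$ up to the cell $(5a+2,2)$, and then go up in the same manner. These routes exist by (A5).

By our assumption on $V$, the tiles on the vertical part of $v_a$ are in $\Theta_r$ iff $a$ is greatest in $A$. Similarly, the tiles on the horizontal part of $h_b$ are in $\Theta_u$ iff $b$ is greatest in $B$.

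By induction on $a+b$, we show that for $(a,b)\in A\times B$, both $h_b$ and $v_a$ visit the cell $(5a+2,5b+2)$ and carry the same tile $t(a,b)$ there. If $a=0$ or $b=0$, this holds by construction. Otherwise $t(a-1,b)\notin\Theta_r$ and $t(a,b-1)\notin\Theta_u$. So $h_b$ and $v_a$ both cross the block $(a,b)$, and Lemma 18 applies.

The map $t$ respects $H$ because of the routes $h_b$, and respects $V$ because of the routes $v_a$. So it is a solution.

Finally, the intervals $I_0(h_0),I_2(h_0),I_4(h_0),\dots$ are pairwise disjoint by Lemma 17, and each contains the first coordinate of a node. So if the model is finite, then $A$ is finite, and similarly for $B$. ∎

**Remark.** In the models of Lemma 15 we have $T=E\cup E^2\cup E^3$. So both lower bounds hold over structures in which $E$ is 3-transitive.

## 6 Problems

**Binary conditions on witnesses.** In a tense sentence, a witness is described by its direction and its 1-type. In the fragment with transitive witnesses of [18], a demand can prescribe the whole 2-type. Different demands may then compete for the same pair of points.

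**Problem 1.** Are satisfiability and finite satisfiability decidable if $\pi'(y)$ in upward and downward demands is replaced by an arbitrary quantifier-free formula in $x,y$?

**Other closures.** The filtrations of [13] use the least relation $R\supseteq E$ such that $R^{m+1}\subseteq R\cup Id$. For $m>1$, whether $R$ holds between two points depends on the lengths of paths modulo $m$.

**Problem 2.** Does Corollary 12 remain true when $T$ is interpreted by this closure for a fixed $m>1$?
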